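# Aperiodic words and superprimitive words are not context-free

Claude

*Autonomous unpublished manuscript*

## Abstract

A word is primitive if it is not a power of a shorter word. Whether the primitive words form a context-free language has been open since 1991. Ito and Lischke [MLQ; 2007] studied five stronger notions of primitivity, obtained by letting the repeated word overlap itself or stop part-way through its last copy. Two of them are standard in string algorithms: a word is *aperiodic* if its least period exceeds half its length, and *superprimitive* if it cannot be covered by occurrences of a shorter word. To our knowledge, context-freeness has been undecided for all five.

We show that none of the five languages is context-free, over any alphabet with at least two letters. The same holds for the words of exponent less than $\beta$, for every real $1<\beta\le 2$. The proof has two ingredients. The first is a transfer lemma, which moves a word inside a context-free language by exchanging some of its repeated factors for others. The second is a family of words lying between two kinds of repetition, so that a grammar that avoids one kind must generate the other.

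The original question about primitive words remains open. We do show that a context-free language containing all aperiodic words must contain infinitely many squares, or infinitely many fourth powers with a bounded number of letters trimmed from their ends.

## 1 Introduction

The simplest way for a word to be repetitive is to be a *power* $v^n$ with $n\ge 2$. The nonempty words that are not powers are called *primitive*, and their set is denoted $Q$. Dömösi, Horváth and Ito [5] conjectured that $Q$ is not context-free. It is known that $Q$ has no unambiguous grammar [14] and no linear grammar [10], but the usual pumping and interchange arguments do not decide the conjecture. Surveys can be found in [6, 13].

Repetitions in strings rarely come in whole, disjoint copies. The word $abaabaab$ is primitive, yet it has period 3. The word $abaababa$ has no period of at most half its length, yet it is covered by occurrences of $aba$. Words of the second kind are called quasiperiodic [1], and the others superprimitive [2]. Ito and Lischke [11] arranged such notions into six kinds of periodicity, whose complements are $Q$ and five smaller languages $SQ$, $SSQ$, $HQ$, $SHQ$ and $HHQ$ (see also [13, Section 7]). Table 1 lists these alongside some related languages.

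| Language | Context-free? |
|---|---|
| Lyndon words | No [3] |
| Unbordered words | No [15] |
| Abelian primitive words | No [4] |
| Aperiodic words $SQ$, and $SSQ$ | No **[Theorem 1]** |
| Superprimitive words $HQ$, and $SHQ$, $HHQ$ | No **[Theorem 1]** |
| Words of exponent less than $\beta$, for $1<\beta\le2$ | No **[Theorem 1]** |
| Primitive words $Q$ | Open |

*Table 1: Languages of non-repetitive words over at least two letters.*

Our argument rests on the Ginsburg–Spanier description of bounded context-free languages [7, 8]. Linear algebra has been applied to that description before: by Kászonyi [12] for sets defined by linear inequalities, and by Holt, Rees, Röver and Thomas [9] for co-word problems of groups. Our transfer lemma is in the same tradition. The main new step is the choice of words to which it is applied.

### 1.1 Statement of main result

Write $X_\beta$ for the set of nonempty words of exponent less than $\beta$. Definitions are in Section 2, and the following theorem is proved in Section 5.

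**Theorem 1.** *Over any finite alphabet with at least two letters, none of $SQ$, $SSQ$, $HQ$, $SHQ$, $HHQ$ is context-free. More generally, a language $L$ is not context-free if*

- *(a) $SSQ\subseteq L\subseteq SQ$, or*
- *(b) $HHQ\subseteq L\subseteq HQ$, or*
- *(c) $L=X_\beta$ for a real number $\beta$ with $1<\beta\le 2$.*

### 1.2 Proof overview and paper structure

#### 1.2.1 The main challenge: periodic words are hard to hit

To refute a grammar for $SQ$ we must make it generate a periodic word. Pumping an aperiodic word almost always gives another aperiodic word. Moreover, a grammar can exclude any single kind of exact power by guessing a mismatch: the non-squares, for instance, form a context-free language. So we look for words that are close to two kinds of repetition at once, with mismatches that cannot both be checked.

#### 1.2.2 The transfer lemma: intuition for Section 3

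We use words made of a few long blocks, and describe each word by its vector of block lengths. A pumping step changes at most two coordinates. If a derivation uses several such steps many times, we can remove copies of some and insert copies of others, and so move within a linear subspace. The linear quantities preserved by these moves have a basis in which no block occurs twice. Informally, each block can take part in only one comparison.

#### 1.2.3 Words between two repetitions: intuition for Section 4

Let $B_n=(ab)^na$, and consider $B_iB_xB_yB_j$. This word is a square if $i=y$ and $j=x$. It is also periodic if $x=y$ and the two outer blocks are no longer than the inner ones, because a shorter block is both a prefix and a suffix of a longer one. We choose four nearly equal lengths that narrowly miss both conditions. However the grammar shares the four blocks among its comparisons, it can be driven into one of the two. Covers, and exponents below 2, are handled by two similar families.

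### 1.3 Future work

Our proof does not decide whether $Q$ is context-free. It needs repetitions with incomplete copies at the ends, and such words are usually primitive. Nor does it treat $X_\beta$ for $\beta>2$, where the additional copies of the period give a grammar more blocks to compare. Is $X_3$ context-free? This seems a natural next step towards the conjecture about $Q$.

## 2 Definition of generalised primitivity and basic lemmas

We fix a finite alphabet containing distinct letters $a$ and $b$. The $t$-th letter of a word $w$ is $w[t]$. An integer $q\ge1$ is a *period* of $w$ if $w[t]=w[t+q]$ whenever both letters exist. The *exponent* of a nonempty word is its length divided by its least period.

### 2.1 Six kinds of primitive word

Each kind of repetition consists of a core built from copies of a word $v$, possibly followed by an incomplete copy.

**Definition 2 (Cores).** Let $v$ be a nonempty word. A *power core* over $v$ is a word $v^n$ with $n\ge2$. A *cover core* over $v$ is a nonempty word $C\ne v$ in which every position lies in an occurrence of $v$.

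**Definition 3 (Tails).** Let $C$ be a core over $v$, and let $v'$ be a proper prefix of $v$, possibly empty. A word $w$ is obtained from $C$

- *with no tail* if $w=C$;
- *with an appended tail* if $w=Cv'$;
- *with an overlapping tail* if $C$ is a prefix of $w$, $v'$ is a suffix of $w$, and $|C|+|v'|\ge|w|$.

**Definition 4 (Generalised primitive words [11]).** Each language below consists of the nonempty words that cannot be obtained in the indicated way.

| | no tail | appended tail | overlapping tail |
|---|---|---|---|
| power core | $Q$ | $SQ$ | $SSQ$ |
| cover core | $HQ$ | $SHQ$ | $HHQ$ |

**Remark 5.** Having no tail is a special case of having an appended tail, which is a special case of having an overlapping tail. Hence $SSQ\subseteq SQ\subseteq Q$ and $HHQ\subseteq SHQ\subseteq HQ$. A word has the form $v^nv'$ with $n\geq 2$ exactly when it has a period of at most half its length, so $SQ=X_2$.

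### 2.2 Patterns and sparse semilinear sets

A vector is *sparse* if it has at most two nonzero coordinates. A *linear set* is a set
$$\Big\{c+\sum_{\pi\in P}t_\pi\pi \;:\; t_\pi\in\mathbb N\Big\},$$
where $c\in\mathbb N^k$ and $P\subseteq\mathbb N^k$ is a finite set of nonzero *generators*. A *semilinear set* is a finite union of linear sets. It is *sparse semilinear* if all the generators can be chosen sparse.

We use the following consequence of the Ginsburg–Spanier characterisation of bounded context-free languages by stratified sets of generators.

**Theorem 6 ([8]; [7, Theorem 5.4.2]).** *Let $c_1,\dots,c_k$ be distinct letters. If $K\subseteq c_1^*\cdots c_k^*$ is context-free, then $\{n\in\mathbb N^k: c_1^{n_1}\cdots c_k^{n_k}\in K\}$ is sparse semilinear.*

**Definition 7 (Pattern).** A *pattern* is a map on $\mathbb N^k$ of the form $\varphi(n)=z_1^{n_1}u_1\cdots z_k^{n_k}u_k$, where the $z_t$ and $u_t$ are fixed words.

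**Lemma 8.** *If $L$ is context-free and $\varphi$ is a pattern, then $\varphi^{-1}(L)$ is sparse semilinear.*

*Proof.* Take new letters $c_t,d_t$, and let $h$ be the morphism with $h(c_t)=z_t$ and $h(d_t)=u_t$. The language $h^{-1}(L)\cap c_1^*d_1\cdots c_k^*d_k$ is context-free, and it remains so when the letters $d_t$ are erased. Apply Theorem 6 to the result. ∎

## 3 Moving words inside a context-free language

### 3.1 Each block takes part in one comparison

A subspace $U\subseteq\mathbb Q^k$ is *sparse* if it is spanned by sparse vectors, whose entries may have either sign. Let $U^\perp$ be the space of linear forms that vanish on $U$. Then $d\in e+U$ exactly when $f(d)=f(e)$ for all $f\in U^\perp$. The *support* of a form is the set of coordinates on which its coefficient is nonzero.

**Lemma 9 (Disjoint comparisons).** *Let $U$ be a sparse subspace containing a vector $p$ whose coordinates are all positive. Then $U^\perp$ has a basis of forms with pairwise disjoint supports, each of size at least two.*

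*Proof.* Fix sparse vectors that span $U$. Form a graph on the coordinates by joining two of them when some spanning vector is nonzero on both. Each spanning vector is supported within one connected component. Hence $U^\perp$ is the direct sum of its subspaces of forms supported on single components.

Along an edge, the coefficient of a form $f\in U^\perp$ at one end determines its coefficient at the other. So each of these subspaces has dimension at most one, which gives a basis with disjoint supports. A form with a single nonzero coefficient does not vanish on $p$, so each support has size at least two. ∎

### 3.2 The transfer lemma

Think of $Np$ as the approximate block lengths, and of $e$ as a small offset that puts the word in the language. The set $D$ will contain the offsets that make the word repetitive.

**Definition 10 (Trap).** Let $p\in\mathbb N^k$ have positive coordinates, and let $e\in\mathbb Z^k$. A set $D\subseteq\mathbb Q^k$ *traps* $(p,e)$ if $e+U$ meets $D$ for every sparse subspace $U$ containing $p$.

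**Lemma 11 (Transfer lemma).** *Let $L$ be context-free, let $\varphi$ be a pattern, and let $D$ trap $(p,e)$. Suppose that for each integer $E\ge1$ we have $\varphi(Np+Ee)\in L$ for all sufficiently large $N$. Then there are $d\in D$ and an integer $E\ge1$ such that $Ed\in\mathbb Z^k$ and $\varphi(Np+Ed)\in L$ for infinitely many $N$.*

*Proof.* By Lemma 8, write $\varphi^{-1}(L)$ as a finite union of linear sets with sparse generators. Consider each set $\Pi$ of these generators whose rational span contains $p$. Since $D$ traps $(p,e)$, we can fix $d_\Pi\in D$ and rationals $r_{\Pi,\pi}$ with
$$d_\Pi=e+\sum_{\pi\in\Pi}r_{\Pi,\pi}\,\pi .$$
There are finitely many such $\Pi$. Choose $E\geq 1$ so that every $Er_{\Pi,\pi}$ is an integer.

For this $E$, one of the linear sets contains $Np+Ee$ for infinitely many $N$, say
$$Np+Ee=c+\sum_{\pi\in P}t_\pi(N)\,\pi,\qquad t_\pi(N)\in\mathbb N. \tag{1}$$
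Pass to an infinite subsequence on which each $t_\pi(N)$ is constant or tends to infinity. Let $\Pi$ be the set of generators whose coefficients tend to infinity. Subtracting two instances of (1) shows that $p$ lies in the span of $\Pi$, so $d_\Pi$ is defined. Now
$$Np+Ed_\Pi=c+\sum_{\pi\in P\setminus\Pi}t_\pi(N)\,\pi+\sum_{\pi\in\Pi}\big(t_\pi(N)+Er_{\Pi,\pi}\big)\,\pi .$$
For all large $N$ in the subsequence, every coefficient on the right is a nonnegative integer. So $Np+Ed_\Pi$ belongs to the same linear set, and $\varphi(Np+Ed_\Pi)\in L$. ∎

**Remark 12.** Suppose $D+W=D$ for a sparse subspace $W$. Then it suffices to check Definition 10 for sparse subspaces that contain both $p$ and $W$. Indeed, $U+W$ is sparse whenever $U$ is, and if $e+U+W$ meets $D$ then so does $e+U$.

## 4 Words trapped between two repetitions

### 4.1 Between a square and a short period

Let $B_n=(ab)^na$, and use the pattern
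$$\varphi_1(i,x,y,j)=B_iB_xB_yB_j .$$
Put $p_1=(1,1,1,1)$ and $e_1=(0,3,2,1)$, and define a subset of $\mathbb Q^4$ by
$$D_1=\{\,i=y,\ j=x\,\}\ \cup\ \{\,x=y,\ i\le x,\ j\le x\,\}.$$

We first check that the starting words are non-repetitive in the strong sense.

**Lemma 13.** *If $E\ge1$ and $N\ge3E$, then $w=\varphi_1(Np_1+Ee_1)$ belongs to $SSQ$.*

*Proof.* We have $w=B_NB_{N+3E}B_{N+2E}B_{N+E}$ and $|w|=8N+12E+4$. Call a position $c$ *marked* if $w[c]=w[c+1]=a$. No block contains $aa$, so the marked positions are exactly
$$c_1=2N+1,\qquad c_2=4N+6E+2=|w|/2,\qquad c_3=6N+10E+3 .$$

Suppose $w$ is obtained from a power core $v^n$ with an overlapping tail. Put $q=|v|$ and $m=nq$. The tail is shorter than $v$, so
$$|w|<m+q\le 3m/2. \tag{2}$$
Hence $c_2<m$. Also $q\le m/2\le c_2$.

*Case 1: $q=c_2$.* Then $w=v^2$, so $c_1+q=6N+6E+3$ is marked. But this position lies strictly between $c_2$ and $c_3$.

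*Case 2: $q<c_2$.* The prefix of length $m$ has period $q$ and contains positions $c_2$ and $c_2+1$. So $c_2-q$ is marked and must equal $c_1$, which gives $q=2N+6E+1$. The position $c_2+q=6N+12E+3$ is not marked. Periodicity of the prefix therefore forces $m\le c_2+q<3q$, so $n=2$. Now (2) gives $|w|<3q$, that is, $2N+1<6E$. This contradicts $N\ge3E$. ∎

The next lemma goes through the ways of sharing four blocks among comparisons.

**Lemma 14.** *The set $D_1$ traps $(p_1,e_1)$.*

*Proof.* Let $U$ be a sparse subspace containing $p_1$. By Lemma 9, $U^\perp$ has dimension at most two. We need $d\in D_1$ on which every form in $U^\perp$ takes the same value as on $e_1$.

*Case 1: $\dim U^\perp=2$.* The supports of the two basis forms split the four coordinates into pairs. Both forms vanish on $p_1$, so up to scaling they are differences of coordinates. The table gives a suitable $d$ for each of the three pairings.

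| Basis of $U^\perp$ | Values on $e_1$ and on $d$ | $d=(i,x,y,j)\in D_1$ |
|---|---|---|
| $i-x,\ \ j-y$ | $-3,\ -1$ | $(-3,0,0,-1)$ |
| $i-y,\ \ j-x$ | $-2,\ -2$ | $(-2,0,0,-2)$ |
| $x-y,\ \ i-j$ | $1,\ -1$ | $(0,1,0,1)$ |

*Case 2: $U^\perp$ is spanned by one form $f$, possibly zero.* If $f(0,1,0,1)\ne0$, take for $d$ the rational multiple of $(0,1,0,1)$ with $f(d)=f(e_1)$. Otherwise $f$ vanishes on both $(0,1,0,1)$ and $p_1$, so it is a linear combination of $i-y$ and $j-x$. Then $d=(-2,0,0,-2)$ works, by the second row of the table. ∎

**Lemma 15 (Squares or trimmed fourth powers).** *Let $L\supseteq SSQ$ be context-free. Then $L$ contains infinitely many squares, or there is a constant $\ell$ such that $L$ contains infinitely many words of exponent greater than 2 that arise from fourth powers by deleting at most $\ell$ letters at each end.*

*Proof.* By Lemmas 11, 13 and 14, there are $d\in D_1$ and $E\geq 1$ such that $L$ contains $B_iB_xB_yB_j$ for infinitely many vectors $(i,x,y,j)=Np_1+Ed$.

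If $d$ lies in the first part of $D_1$, these words are the squares $(B_iB_x)^2$.

Otherwise $x=y$, and $x-i$ and $x-j$ are nonnegative constants. Then $B_i$ is a suffix of $B_x$ and $B_j$ is a prefix of $B_x$. So the word is $B_x^4$ with $2(x-i)$ letters deleted on the left and $2(x-j)$ on the right. It has period $|B_x|$ and length greater than $2|B_x|$. ∎

### 4.2 Between two covers

For covers we use the pattern
$$\varphi_2(i,x,z,y,j)=a^i\,b\,a^x\,b\,a^z\,b\,a^y\,b\,a^j .$$
Put $p_2=(4,4,5,4,2)$ and $e_2=(0,-1,0,0,0)$, and define a subset of $\mathbb Q^5$ by
$$D_2=\{\,x=y\,\}\ \cup\ \{\,x\ge i,\ y\ge i\,\}.$$
Intuitively, shortening the run $a^x$ spoils two covers at once, one containing a single $b$ and one containing two. To exclude both, a grammar would have to compare that run with two others.

**Lemma 16.** *If $1\le E\le N$, then $w=\varphi_2(Np_2+Ee_2)$ belongs to $HHQ$.*

*Proof.* Here $x<i=y$. Suppose $w$ is obtained from a cover core $C$ over $v$ with an overlapping tail. Every letter of $w$ occurs in $v$, and $v$ is a prefix of $w$. So $v$ begins with $a^ib$.

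Since $C\ne v$, the core contains an occurrence of $v$ other than the initial one. In any such later occurrence, the first $b$ is preceded by $i$ letters $a$, and it is not the first $b$ of $w$. As $x<i$, it is the third or the fourth $b$ of $w$.

Thus $C$ contains the second $b$ of $w$, and only the initial occurrence of $v$ can cover that letter. Hence $v$ begins with $a^iba^xb$. But neither the third nor the fourth $b$ of $w$ is followed by $a^xb$, because $y\ne x$. This contradicts the existence of a later occurrence. ∎

**Lemma 17.** *Let $d\in D_2$ and $E\ge1$ with $Ed\in\mathbb Z^5$. Then $\varphi_2(Np_2+Ed)\notin HQ$ for all sufficiently large $N$.*

*Proof.* Write $(i,x,z,y,j)=Np_2+Ed$. For large $N$, each of $x,y,z$ lies between $j$ and $i+j$, and $z\ge i$.

If $x=y$, then $a^iba^xba^j$ is both a prefix and a suffix of the word. These two occurrences cover it, because $z\le i+j$.

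If $x,y\ge i$, then each inner run of $a$'s has length between $\max(i,j)$ and $i+j$. So $a^iba^j$ occurs around each $b$, and these four occurrences cover the word. ∎

**Lemma 18.** *The set $D_2$ traps $(p_2,e_2)$.*

*Proof.* Membership in $D_2$ does not depend on $z$ or $j$. By Remark 12, we may assume that the sparse subspace $U$ contains $p_2$ and the unit vectors of these two coordinates. Every form in $U^\perp$ is then supported on $\{i,x,y\}$, so Lemma 9 gives $\dim U\ge4$.

The common kernel of $x-i$ and $y-i$ has dimension three. So these two forms take values $(\alpha,\gamma)\ne(0,0)$ on some $u\in U$. On $e_2$ they take the values $(-1,0)$.

If $\alpha\ne\gamma$, then $e_2+u/(\alpha-\gamma)$ satisfies $x=y$. If $\alpha=\gamma$, then $e_2+u/\alpha$ satisfies $x-i=0$ and $y-i=1$. In both cases $e_2+U$ meets $D_2$. ∎

### 4.3 Between a short period and an exponent threshold

The last pattern is
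$$\varphi_3(i,x,y,j)=a^i\,b\,a^x\,b\,a^y\,b\,a^j .$$

**Lemma 19.** *Let $i,j\le\min(x,y)$ and $w=\varphi_3(i,x,y,j)$. If $x=y$, the exponent of $w$ is greater than 2. Otherwise it equals*
$$1+\frac{i+j+1}{x+y+2}.$$

*Proof.* The word $w$ is a factor of a power of $ba^xba^y$, so it has period $x+y+2$. If $x=y$, it also has period $x+1$, and its length is at least $2x+3$.

Conversely, suppose $w$ has a period $q<x+y+2$. Shifting the first $b$ right by $q$ gives a $b$ strictly between the first and the third, so $q=x+1$. Shifting the third $b$ left gives $q=y+1$ in the same way. Hence, if $x\ne y$, the least period is $x+y+2$. The formula follows from $|w|=i+j+x+y+3$. ∎

**Lemma 20.** *If $\beta$ is rational and $1<\beta<2$, then $X_\beta$ is not context-free.*

*Proof.* Write $\beta=1+r/s$ with integers $0<r<s$, and let $g$ be the linear form $s(i+j)-r(x+y)$. By Lemma 19, whenever $i,j\le\min(x,y)$,
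$$\varphi_3(i,x,y,j)\in X_\beta\iff x\ne y\ \text{ and }\ g<2r-s. \tag{3}$$
Put $p_3=(r,s,s,r)$, $e_3=(-1,1,0,0)$ and $D_3=\{x=y\}\cup\{g\ge2r\}$.

Both $g$ and $x-y$ vanish on $p_3$. Since $r<s$, the equivalence (3) applies to $Np_3$ plus any fixed integer vector once $N$ is large. As $g(e_3)=-s-r$, it gives $\varphi_3(Np_3+Ee_3)\in X_\beta$ for each $E\ge1$ and all large $N$. It also gives $\varphi_3(Np_3+Ed)\notin X_\beta$ for all large $N$, whenever $d\in D_3$, $E\geq 1$ and $Ed\in\mathbb Z^4$. By Lemma 11, it remains to show that $D_3$ traps $(p_3,e_3)$.

The set $D_3$ is invariant under adding multiples of $(1,0,0,-1)$. By Remark 12, we may assume that the sparse subspace $U$ contains this vector and $p_3$. Each form in $U^\perp$ then has equal coefficients on $i$ and $j$. If the basis from Lemma 9 had two elements, one of them would be a nonzero multiple of $i+j$, which does not vanish on $p_3$. Therefore $\dim U\ge3$.

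The common kernel of $x-y$ and $g$ has dimension two, so some $u\in U$ lies outside it. If $x-y$ is nonzero on $u$, the line $e_3+\mathbb Qu$ meets $\{x=y\}$. Otherwise $g(u)\ne0$, and the line meets $\{g\ge2r\}$. ∎

## 5 Proof of the main result

**Theorem 1 (restated).** *Over any finite alphabet with at least two letters, none of $SQ$, $SSQ$, $HQ$, $SHQ$, $HHQ$ is context-free. More generally, $L$ is not context-free if (a) $SSQ\subseteq L\subseteq SQ$, or (b) $HHQ\subseteq L\subseteq HQ$, or (c) $L=X_\beta$ for a real $\beta$ with $1<\beta\le2$.*

*Proof.* (a) By Lemma 15, a context-free language containing $SSQ$ contains a word of exponent at least 2. So it is not contained in $SQ$.

(b) Let $L\supseteq HHQ$ be context-free. By Lemmas 16 and 18, Lemma 11 applies to $\varphi_2$, $p_2$, $e_2$ and $D_2$. So there are $d\in D_2$ and $E\geq 1$ with $\varphi_2(Np_2+Ed)\in L$ for infinitely many $N$. By Lemma 17, $L\not\subseteq HQ$.

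(c) The case $\beta=2$ follows from (a), since $X_2=SQ$. Rational $\beta<2$ is covered by Lemma 20, and irrational $\beta$ by Lemma 21 in Appendix A.

By Remark 5, part (a) applies to $SQ$ and $SSQ$, and part (b) applies to $HQ$, $SHQ$ and $HHQ$. ∎

## References

[1] A. Apostolico and A. Ehrenfeucht. Efficient detection of quasiperiodicities in strings. *Theoretical Computer Science*, 119:247–265, 1993.

[2] A. Apostolico, M. Farach and C. S. Iliopoulos. Optimal superprimitivity testing for strings. *Information Processing Letters*, 39:17–20, 1991.

[3] J. Berstel and L. Boasson. The set of Lyndon words is not context-free. *Bulletin of the EATCS*, 63:139–140, 1997.

[4] M. Domaratzki and N. Rampersad. Abelian primitive words. arXiv:1006.4104, 2010.

[5] P. Dömösi, S. Horváth and M. Ito. On the connection between formal languages and primitive words. In *Proceedings of the First Session on Scientific Communication*, University of Oradea, 1991.

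[6] P. Dömösi and M. Ito. *Context-Free Languages and Primitive Words*. World Scientific, 2014.

[7] S. Ginsburg. *The Mathematical Theory of Context-Free Languages*. McGraw-Hill, 1966.

[8] S. Ginsburg and E. H. Spanier. Semigroups, Presburger formulas, and languages. *Pacific Journal of Mathematics*, 16:285–296, 1966.

[9] D. F. Holt, S. Rees, C. E. Röver and R. M. Thomas. Groups with context-free co-word problem. *Journal of the London Mathematical Society*, 71:643–657, 2005.

[10] S. Horváth. Strong interchangeability and nonlinearity of primitive words. In *Algebraic Methods in Language Processing*, University of Twente, 1995.

[11] M. Ito and G. Lischke. Generalized periodicity and primitivity for words. *Mathematical Logic Quarterly*, 53:91–106, 2007.

[12] L. Kászonyi. A pumping lemma for DLI-languages. *Discrete Mathematics*, 258:105–122, 2002.

[13] G. Lischke. Primitive words and roots of words. *Acta Universitatis Sapientiae, Informatica*, 3(1):5–34, 2011. arXiv:1104.4427.

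[14] H. Petersen. On the language of primitive words. *Theoretical Computer Science*, 161:141–156, 1996.

[15] N. Rampersad, J. Shallit and M.-w. Wang. Inverse star, borders, and palstars. *Information Processing Letters*, 111:420–422, 2011.

## A Appendix: Irrational exponents

**Lemma 21.** *If $\beta$ is irrational and $1<\beta<2$, then $X_\beta$ is not context-free.*

*Proof.* Suppose it is. By Lemma 8, $\varphi_3^{-1}(X_\beta)$ is semilinear. The semilinear sets are exactly the sets definable in Presburger arithmetic [8], so
$$T=\{(i,x)\in\mathbb N^2:\ i\le x,\ \ \varphi_3(i,x,x+1,i)\in X_\beta\}$$
is semilinear too. By Lemma 19, $T$ consists of the pairs with $i\le x$ and $2i+1<(\beta-1)(2x+3)$. So the upper limit of $i/x$ over $T$, as $x\to\infty$, is $\beta-1$.

Since $i\le x$ on $T$, every generator $(\pi_1,\pi_2)$ in a semilinear description of $T$ has $\pi_2>0$. The same upper limit therefore equals the largest of the finitely many ratios $\pi_1/\pi_2$. This is rational, a contradiction. ∎
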